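# Universality of Maximal α-Leakage and Exact Leakage Formulas for Guessing Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Kosut, Sankar and Calmon showed that the worst-case leakage to an adversary who makes one guess under $\alpha$-loss is the Arimoto capacity of order $\alpha$. We show that the same capacities govern every adversary who maximizes a nonnegative gain, and every adversary who minimizes a nonnegative loss and to whom one bit leaks a finite amount. Each such adversary has an order $\alpha\in(0,\infty]$, determined by noiseless channels. Its leakage through any channel is at least $|1-1/\alpha|$ times the capacity of order $\alpha$, and this is the exact leakage per letter. Up to scale, maximal $\alpha$-leakage is therefore the only additive measure of this kind. We also obtain one-shot results. For a nondecreasing gain $g$ of the probability of success, we determine the leakage under $k$ guesses to within $3/\sqrt k$ nats on every channel. For $k\ge2$ we find exactly which $g$ give a scaled Arimoto capacity. Finally, we prove that maximal $\alpha$-leakage does not depend on the number of guesses, and we compute maximal guesswork leakage for every channel, answering two published questions.

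## I. Introduction and Overview

A privacy guarantee is useful when it limits what an observer can do with released data. Operational leakage measures therefore start from an inference task and compare the best performance before and after the release. The designer of a release mechanism rarely knows the task, so it matters how much the measure depends on it.

Let $X$ be the original data and $Y$ the released data. Issa et al. [3] consider guessing an arbitrary randomized function $U$ of $X$, and obtain maximal leakage (MaxL). Liao et al. [1] score the guess by $\alpha$-loss. Their main result [1, Thm. 2] identifies the resulting maximal $\alpha$-leakage with Arimoto capacity for $\alpha>1$ and with mutual information for $\alpha=1$. The range $\alpha<1$ is treated in [2].

Less is known for other tasks. The supremum of the leakage over all gain functions is MaxL [3], [4], but a fixed gain function is harder to analyze [5]. Kurri et al. [7] apply a gain $g$ to the probability of success in $k$ guesses. They obtain MaxL when $g$ is concave with $g(0)=0$ and $0<g'(0)<\infty$, and they solve the binary case of $g(t)=1+t$. Whether maximal $\alpha$-leakage depends on $k$ is asked in [6], and one inequality is proved in [7]. When the loss is the number of guesses, the leakage is found in [8] for the binary erasure source, and general sources are left open. Extensions based on generalized means appear in [9], [10].

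We treat these tasks together and show that the capacities found in [1] are not particular to $\alpha$-loss. Our asymptotic results concern long data sequences, whereas [11], [12] study repeated observations of one secret. In the axiomatic characterizations [13], [14], additivity is a hypothesis. Our main theorem does not assume it.

Several ideas come from elsewhere. A gain functional is a lattice seminorm, and Theorem 1 is a counterpart for channels of the theory of lower estimates and concavity in Banach lattices, due to Krivine, Maurey and Pisier [15]–[17]; see [18] for the nonconvex setting. Our proofs do not use those theorems. They use rejection sampling and a matching estimate in the spirit of [19], [20], Arikan's bound on ranks [21], and the splitting of symbols from [1], [3].

### A. Contributions and Organization

- We bound the leakage to a general adversary between two scaled Arimoto capacities, with a constant that does not depend on the channel. This gives the exact rate and identifies all additive measures (Sec. III).
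- We give a one-shot formula for maximal $g$-leakage, exact as $k\to\infty$, and a criterion for equality with a scaled Arimoto capacity. We also settle the question of [6] for all $\alpha$ (Sec. IV-A).
- We compute maximal guesswork leakage for all channels and all moments (Sec. IV-B).
- We apply the formula to hard distortion constraints and give examples showing the limits of the results (Sec. V).

The main proofs are in the appendices.

## II. Preliminaries

Alphabets are finite and logarithms are natural. We write $W=P_{Y|X}$, take $\mathcal X$ to be the support of $P_X$, and denote the noiseless channel on $M$ symbols by $\mathrm{Id}_M$. For $\alpha\in(0,\infty)$ let

$$S_\alpha(P,W)=\sum_y\Big(\sum_xP(x)W(y|x)^\alpha\Big)^{1/\alpha}.$$

For $\alpha\neq1$, the Arimoto capacity and its scaled version are

$$C_\alpha(W)=\max_P\frac{\alpha}{\alpha-1}\log S_\alpha(P,W),\qquad E_\alpha(W)=\Big|1-\frac1\alpha\Big|\,C_\alpha(W).\tag{1}$$

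We set $E_1=0$ and $E_\infty(W)=C_\infty(W)=\log\sum_y\max_xW(y|x)$, which is MaxL. Since $S_\alpha$ is jointly continuous in $(\alpha,P)$, $E_\alpha$ is continuous on $(0,\infty)$.

Capacity equals radius [22]: $C_\alpha(W)=\min_Q\max_xD_\alpha(W(\cdot|x)\|Q)$, where $D_\alpha$ is Rényi divergence. We call a minimizer $Q$ a *center*. With $\ell_x(y)=W(y|x)/Q(y)$ on the support of $Q$, every $x$ satisfies

$$(\mathbb E_Q\ell_x^\alpha)^{1/\alpha}\le e^{E_\alpha(W)}\ \ (\alpha>1),\qquad(\mathbb E_Q\ell_x^\alpha)^{1/\alpha}\ge e^{-E_\alpha(W)}\ \ (\alpha<1).\tag{2}$$

For $\alpha>1$, the support of $Q$ contains that of every row of $W$. Using product inputs and product centers shows that $E_\alpha$ is additive on product channels.

## III. General Adversaries and Information Leakage Measures

### A. Adversaries and Their Orders

**Definition 1 (Adversary).** Let $\psi(a,u)\ge0$ be the score of action $a$ when $U=u\in\mathcal U$. For $f\in[0,\infty)^{\mathcal U}$, the associated *gain functional* and *loss functional* are

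$$V(f)=\sup_a\sum_uf(u)\psi(a,u)\qquad\text{and}\qquad V(f)=\inf_a\sum_uf(u)\psi(a,u).$$

We require $V$ to be finite. An *adversary* $\mathcal A$ is a family of gain functionals or a family of loss functionals, not all zero. Its members may have different alphabets.

Each $V$ is nondecreasing and positively homogeneous. It is subadditive for gains and superadditive for losses.

For a Markov chain $U-X-Y$, put $m_x=P_{U,X}(\cdot,x)$, $\bar m=\sum_xm_x$ and $(mW)_y=\sum_xW(y|x)m_x$. The optimal expected score is the *prior value* $V(\bar m)$ without $Y$, and the *posterior value* $\sum_yV((mW)_y)$ with $Y$.

**Definition 2 (Leakage).** Let $\Lambda(W)\in[1,\infty]$ be the least constant such that, for all $V\in\mathcal A$ and all nonnegative vectors $m_x$,

$$\sum_yV((mW)_y)\le\Lambda(W)V(\bar m)\ \ \text{(gains)},\qquad V(\bar m)\le\Lambda(W)\sum_yV((mW)_y)\ \ \text{(losses)}.$$

The leakage to $\mathcal A$ is $\mathcal L_{\mathcal A}(W)=\log\Lambda(W)$.

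This definition takes the worst case over $P_X$ as well as over $U$. For the adversaries of Sec. IV we show that fixing $P_X$ changes nothing.

Let $d(M)=\Lambda(\mathrm{Id}_M)$. For gains, $d(M)\le M$. **For losses we assume $d(2)<\infty$.** This is necessary for the upper bound in Theorem 1.

**Lemma 1.** We have $\Lambda(W\otimes W')\le\Lambda(W)\Lambda(W')$. The limit $\theta=\lim_{M\to\infty}\log d(M)/\log M$ exists and is finite, and $d(M)\ge M^\theta$ for all $M$.

The proof is in Appendix A. We call $\theta$ the *index* of $\mathcal A$. Its *order* is $\alpha=1/(1-\theta)\in[1,\infty]$ for gains and $\alpha=1/(1+\theta)\in(0,1]$ for losses.

### B. Universality of Maximal α-Leakage

**Theorem 1.** Let $\mathcal A$ be an adversary of order $\alpha$. If $\alpha=\infty$, then $\mathcal L_{\mathcal A}=E_\infty$. Otherwise, take any $\beta\in(\alpha,\infty)$ for gains, or any $\beta\in(0,\alpha)$ for losses. There is a finite $\kappa$, depending only on $\mathcal A$ and $\beta$, such that every channel satisfies

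$$E_\alpha(W)\le\mathcal L_{\mathcal A}(W)\le E_\beta(W)+\kappa.\tag{3}$$

Appendix B contains the proof. For the lower bound, we send the worst secret for a noiseless channel through many copies of $W$. For the upper bound, we simulate $W$ by a noiseless channel using shared randomness. Example 2 shows that $\beta=\alpha$ is impossible in general.

Applying (3) to $W^{\otimes n}$, and letting $n\to\infty$ and then $\beta\to\alpha$, gives the following.

**Corollary 1.** Every adversary of order $\alpha$ satisfies

$$\lim_{n\to\infty}\frac1n\mathcal L_{\mathcal A}(W^{\otimes n})=E_\alpha(W).$$

In particular, $\mathcal L_{\mathcal A}$ is additive on product channels if and only if $\mathcal L_{\mathcal A}=E_\alpha$.

Every order occurs, since the functionals $V(f)=\|f\|_\alpha$ have leakage $E_\alpha$ [1], [2].

## IV. One-Shot Leakage to Guessing Adversaries

### A. Gain Functions and Multiple Guesses

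Let $\mathcal G$ be the set of nondecreasing, right-continuous functions $g:[0,1]\to[0,\infty)$ with $g(0)=0<g(1)$. Let $\hat g$ be the least concave majorant of $g$.

A strategy with $k$ guesses includes each $u$ among its guesses with some probability $t_u$. An *allocation with budget $b$* is a vector $t\in[0,1]^{\mathcal U}$ with $\sum_ut_u\le b$. Every allocation with budget $k$ is a mixture of indicators of sets of size at most $k$. The optimal expected gain with $k$ guesses is therefore $V_{g,k}$, where

$$V_{g,b}(f)=\sup\Big\{\sum_uf(u)g(t_u):\ t\text{ is an allocation with budget }b\Big\}.$$

**Definition 3 ([7]).** For a fixed $P_{X,Y}$, maximal $g$-leakage under $k$ guesses is

$$\mathcal L_g^{(k)}(X\to Y)=\sup_{U-X-Y}\log\frac{\sum_yV_{g,k}(P_{U,Y}(\cdot,y))}{V_{g,k}(P_U)}.$$

Define $\Delta_g(\lambda)=\sup_{0<t\le1}\hat g(t)/\hat g(t/\lambda)$ for $\lambda\ge1$.

**Lemma 2.** For $g\in\mathcal G$, $\mathcal L_g^{(k)}(X\to Y)$ equals $\mathcal L_{\mathcal A}(W)$, where $\mathcal A$ consists of $V_{g,k}$ on all finite alphabets. For every $k$, the index of $\mathcal A$ is

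$$\theta(g)=\lim_{M\to\infty}\frac{\log\Delta_g(M)}{\log M}.$$

The proof is in Appendix C. The number $\theta(g)$ is a Matuszewska–Orlicz index of $\hat g$. Lemma 2 and Corollary 1 give the leakage rate for every $g\in\mathcal G$.

For one use of the channel, we introduce the *$g$-radius*

$$R_g(W)=\inf_Q\max_x\sup_{t\in(0,1]^{\mathcal Y}}\log\frac{\sum_yW(y|x)\hat g(t_y)}{\hat g\big(\sum_yQ(y)t_y\big)}.\tag{4}$$

This is a finite-dimensional optimization with no auxiliary random variable.

**Theorem 2.** For all $g\in\mathcal G$, $k\ge1$ and $P_{X,Y}$,

$$\big|\mathcal L_g^{(k)}(X\to Y)-R_g(W)\big|\le\frac3{\sqrt k}.$$

If $g$ is concave, then also $\mathcal L_g^{(k)}\le R_g$, and hence $\sup_k\mathcal L_g^{(k)}=R_g$.

Appendix D contains the proof. The next theorem identifies the gains for which the formula of [1] holds exactly.

**Theorem 3.** Let $g\in\mathcal G$, $\theta=\theta(g)$ and $\alpha=1/(1-\theta)$. For each $k\ge2$, the following are equivalent:

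1. $\mathcal L_g^{(k)}$ is additive on product channels.
2. $\mathcal L_g^{(k)}(X\to Y)=E_\alpha(W)$ for all channels.
3. Either $\theta=1$, or $0<\theta<1$ and $g^{1/\theta}$ is concave.

For $k=1$, statements 1 and 2 are equivalent and follow from statement 3. If moreover $g$ is concave, they imply that $\theta>0$ and that $g^{1/\theta}$ is concave on $[0,1/2]$.

Appendix E contains the proof. The case $g(t)=t^\theta$, $k=1$ is [1, Thm. 2] for $\alpha>1$. The case $\theta=1$ removes the assumptions of concavity and finite slope from [7, Thm. 1] for nondecreasing gains.

Following [6], [7], let $\mathcal L_\alpha^{(k)\text{-max}}$ be the supremum over $U$ of $\frac\alpha{\alpha-1}$ times the log-ratio of the optimal posterior and prior values of $\mathbb E[t_U^{1-1/\alpha}]$, with $k$ guesses. Optimal means largest for $\alpha>1$ and smallest for $\alpha<1$. For $\alpha=1$, use the decrease in the smallest value of $\mathbb E[-\log t_U]$.

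**Corollary 2.** For every $k\ge1$, $\mathcal L_\alpha^{(k)\text{-max}}(X\to Y)$ equals $C_\alpha(W)$ for $\alpha\in(0,1)\cup(1,\infty]$, and equals $I(X;Y)$ for $\alpha=1$.

The proof is in Appendix F.

### B. Guesswork

For $\rho>0$, let $V(f)=\min_G\sum_uf(u)G(u)^\rho$, where $G$ ranges over bijections from $\mathcal U$ to $\{1,\dots,|\mathcal U|\}$. Define

$$\mathcal L^{\rm G}_\rho(X\to Y)=\sup_{U-X-Y}\log\frac{V(P_U)}{\sum_yV(P_{U,Y}(\cdot,y))}.$$

The case $\rho=1$ is the maximal guesswork leakage of [8].

**Theorem 4.** For every $P_{X,Y}$ and $\rho>0$,

$$\mathcal L^{\rm G}_\rho(X\to Y)=-\log\min_P\sum_y\int_0^1P\big(\{x:W(y|x)>v\}\big)^{1+\rho}\,dv,\tag{5}$$

where $P$ ranges over distributions on $\mathcal X$. In particular,

$$\mathcal L^{\rm G}_1(X\to Y)=-\log\min_P\sum_{x,x'}P(x)P(x')\sum_y\min\{W(y|x),W(y|x')\}.$$

Appendix G contains the proof. For binary $X$, the last formula is $-\log(1-\delta/2)$, where $\delta$ is the total variation distance between the two rows. This recovers the value $\log\frac2{1+p}$ found in [8] for erasure probability $p$.

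Formula (5) depends on $P_X$ only through its support, and it gives $d(M)=M^\rho$. By Corollary 1, the leakage per letter tends to $E_{1/(1+\rho)}(W)$, which is Gallager's function $\max_PE_0(\rho,P)$. For $\rho=1$ this is the cutoff rate.

## V. Applications and Examples

### A. Hard Distortion Constraints

As in [1], suppose that the output for input $x$ must lie in a nonempty set $B(x)$. Let $Q^\star$ attain $q^\star=\max_Q\min_xQ(B(x))$. The mechanism $W^\star(\cdot|x)=Q^\star(\cdot\,|\,B(x))$ is optimal for all $\alpha>1$ [1, Cor. 1].

**Corollary 3.** For every $g\in\mathcal G$, the same mechanism minimizes $R_g$, and the minimum is $\log\Delta_g(1/q^\star)$.

*Proof.* Let $\bar t=\sum_yW^\star(y|x)t_y$. For $W^\star$ and $Q^\star$, the numerator in (4) is at most $\hat g(\bar t)$ and the denominator is at least $\hat g(q^\star\bar t)$. Conversely, take any feasible $W$ and any $Q$. Some $x$ has $Q(B(x))\le q^\star$. Let $t$ be constant on $B(x)$ and tend to zero elsewhere, and optimize the constant. ∎

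### B. Examples

**Example 1.** The gains $t\log(e/t)$ and $\mathbf 1\{t\ge1/2\}$ have index $1$, so both give MaxL. The gain $\log(1+\sqrt t)$ has index $1/2$ and a concave square, so it gives $E_2$ for every $k$. The gain $t+\sqrt t$ has index $1/2$ and a strictly convex square. Its rate is $E_2$, but for every $k$ its leakage exceeds $E_2$ on some channel.

**Example 2.** The gain $g(t)=\sqrt t/(3-\log t)$ is concave, with $\Delta_g(M)=\sqrt M(1+\frac13\log M)$. Its order is $2$. By (10) below, its one-guess leakage through $\mathrm{Id}_M$ exceeds $E_2(\mathrm{Id}_M)$ by an unbounded amount.

**Example 3.** The error term in Theorem 2 cannot be removed. Let $g(t)=\sqrt t$ on $[0,\frac14]$ and $g(t)=\min\{t+\frac14,1\}$ on $[\frac14,1]$, and let $W=\mathrm{Id}_2$. Then $R_g=\log\Delta_g(2)=\log1.6$ by Corollary 3.

Put $c=1.58$, and let $s(t)$ be the least solution of $g(s)=g(t)/c$. Direct calculation gives $s(t)\le0.451t$ for $t\le\frac12$, and $s(t)+0.451(1-t)\le\frac12$ for $t>\frac12$. Hence $s$ maps allocations with budget $1$ to allocations with budget $\frac12$. Adding the images of the two posterior allocations gives a prior allocation. Thus $\mathcal L_g^{(1)}\le\log1.58<R_g$.

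## VI. Conclusion

The leakage rate of every adversary considered here is a scaled Arimoto capacity, whose order is determined by noiseless channels. For guesswork moments, and for $\alpha$-loss with any number of guesses, we have also found the exact one-shot leakage.

Three questions remain open. At fixed $k$, outside the class in Theorem 3, we determine maximal $g$-leakage only to within $3/\sqrt k$. For $k=1$, our necessary and sufficient conditions do not coincide. Finally, losses with $d(2)=\infty$ lie outside Theorem 1.

## Appendix A: Proof of Lemma 1

Given vectors $m_{x,x'}$, fix $y$ and apply the defining inequality for $W'$ to the vectors $\sum_xW(y|x)m_{x,x'}$. Sum over $y$, and apply the inequality for $W$ to the vectors $\sum_{x'}m_{x,x'}$. This proves submultiplicativity.

Thus $d$ is finite and submultiplicative. Padding with zero vectors shows that it is nondecreasing. For $B\ge2$ we get $d(M)\le d(B)^{\lceil\log_BM\rceil}$. Hence $\log d(M)/\log M$ converges to its infimum over $M\ge2$. ∎

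## Appendix B: Proof of Theorem 1

**Lemma 3.** Let $r>\theta$. There is a finite $K$ with the following property. For $V\in\mathcal A$ and nonnegative vectors $f_1,\dots,f_M$, put $f=\sum_if_i$ and $v_i=V(f_i)$. Then

$$\sum_ii^{-r}v_i\le KV(f)\ \ \text{(gains)},\qquad V(f)\le K\sum_ii^rv_i\ \ \text{(losses)}.\tag{6}$$

Moreover, with $\gamma=1/(1-r)$ for gains (if $r<1$) and $\gamma=1/(1+r)$ for losses,

$$\|v\|_\gamma\le KV(f)\ \ \text{(gains)},\qquad V(f)\le K\|v\|_\gamma\ \ \text{(losses)}.\tag{7}$$

*Proof.* For gains, the indices $2^j\le i<2^{j+1}$ contribute at most $2^{-jr}d(2^j)V(f)$. These coefficients are summable because $r>\theta$.

For losses, choose $B\ge2$ with $d(B+1)\le B^r$. Encode $i$ by its base-$B$ digits followed by a stop symbol. This is a prefix code on $B+1$ letters, with lengths at most $\log_Bi+2$. Apply the inequality defining $d(B+1)$ at each node of the code tree. This gives $V(f)\le B^{2r}\sum_ii^rv_i$.

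For (7), discard the zero $v_i$ from the sums and order the rest decreasingly. Let $S=\sum_iv_i^\gamma$, so that $i\le S/v_i^\gamma$. For gains, $i^{-r}v_i\ge S^{-r}v_i^\gamma$. For losses, $i^rv_i\le S^rv_i^\gamma$. Summing over $i$ and using (6) proves (7). ∎

**The case $\alpha=\infty$.** Monotonicity gives $V((mW)_y)\le\max_xW(y|x)V(\bar m)$, which is the upper bound.

For the lower bound, $d(|\mathcal X|)=|\mathcal X|$. So for each $\varepsilon>0$ there are $V$ and $m$ with $\sum_xV(m_x)>(|\mathcal X|-\varepsilon)V(\bar m)$. Each term is at most $V(\bar m)$, so each is at least $(1-\varepsilon)V(\bar m)$. Hence $V((mW)_y)\ge(1-\varepsilon)\max_xW(y|x)V(\bar m)$. Sum over $y$ and let $\varepsilon\to0$.

**Lower bound for $\alpha<\infty$.** Take $r,\gamma,K$ as in Lemma 3. Let $P$ have probabilities that are multiples of $1/N$, and put $M=N^n$. List $x_1,\dots,x_M\in\mathcal X^n$, with repetitions, so that their empirical distribution is $P^{\otimes n}$. Write $w_i(y)=W^{\otimes n}(y|x_i)$. Then

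$$\sum_y\|w(y)\|_\gamma=M^{1/\gamma}S_\gamma(P,W)^n.$$

For gains, $d(M)\ge M^\theta$ provides $V$ and $f_1,\dots,f_M$ such that the mean $\bar v$ of the $v_i$ exceeds $\frac12M^{\theta-1}V(f)$. In particular $V(f)>0$. For each cyclic shift $c$, assign $f_{i+c}$ to the input $x_i$. Lemma 1 and (7) give

$$\Lambda(W)^nV(f)\ge\sum_yV\Big(\sum_iw_i(y)f_{i+c}\Big)\ge\frac1K\sum_y\big\|(w_i(y)v_{i+c})_i\big\|_\gamma.$$

Average over $c$. By convexity of the norm, the average of the right side is at least $K^{-1}\bar vM^{1/\gamma}S_\gamma(P,W)^n$. Therefore

$$\Lambda(W)^n\ge(2K)^{-1}N^{n(\theta-r)}S_\gamma(P,W)^n.$$

For losses, we may assume $\Lambda(W)<\infty$. Choose the $f_i$ with $\bar v<2M^{-\theta-1}V(f)$. The same assignment gives

$$V(f)\le K\Lambda(W)^n\sum_y\big\|(w_i(y)v_{i+c})_i\big\|_\gamma.$$

Now $\gamma<1$, so $\|\cdot\|_\gamma$ is concave on nonnegative vectors. Averaging over $c$ yields

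$$\Lambda(W)^n\ge(2K)^{-1}N^{n(\theta-r)}S_\gamma(P,W)^{-n}.$$

In both cases take $n$th roots, let $n\to\infty$, and then let $r\downarrow\theta$. Optimizing over rational $P$ gives $\log\Lambda(W)\ge E_\alpha(W)$.

**Upper bound for gains.** Put $r=1-1/\beta>\theta$ and $Z=e^{E_\beta(W)}$. Let $Q$ be a center of order $\beta$, and put $s_x=(\ell_x/Z)^\beta$. By (2), $\mathbb E_Qs_x\le1$.

Draw $Y_1,\dots,Y_T$ independently from $Q$, where $T\ge\max_{x,y}s_x(y)$. Call $i$ *marked for $x$* if $s_x(Y_i)\ge i$. The expected number of marked indices is $\sum_iQ(s_x\ge i)\le1$. Let $e(i|x)$ be the reciprocal of the number of marked indices if $i$ is marked, and zero otherwise. Independence and Jensen's inequality give

$$\mathbb E[e(i|x)\mid Y_i=y]\ge\tfrac12\qquad\text{whenever }s_x(y)\ge i.$$

The vectors $f_i=\sum_xe(i|x)m_x$ have sum at most $\bar m$. Apply (6), group the terms by the value of $Y_i$, and take expectations. By subadditivity and convexity of $V$,

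$$\sum_yV((mA)_y)\le KV(\bar m),\qquad A(y|x)=\mathbb E\sum_ii^{-r}e(i|x)\mathbf 1\{Y_i=y\}.$$

If $s_x(y)\ge1$, then

$$A(y|x)\ge\frac{Q(y)}2\lfloor s_x(y)\rfloor^{1-r}\ge\frac{Q(y)}4s_x(y)^{1/\beta}=\frac{W(y|x)}{4Z}.$$

Otherwise $W(y|x)\le ZQ(y)$. Thus $W(y|x)\le ZQ(y)+4ZA(y|x)$ in all cases, and $\Lambda(W)\le(1+4K)Z$.

**Upper bound for losses.** Choose $r\in(\theta,1/\beta-1)$, so that $\gamma=1/(1+r)>\beta$. Let $Q$ be a center of order $\beta$ and $Z=e^{-E_\beta(W)}$. Put

$$\omega_x=\max_{\tau>0}\ \tau\,Q(\ell_x\ge\tau)^{1+r}.$$

Then $Q(\ell_x\ge\tau)\le\min\{1,(\omega_x/\tau)^\gamma\}$. Integrating this tail bound and using (2) gives

$$Z^\beta\le\mathbb E_Q\ell_x^\beta\le\frac\gamma{\gamma-\beta}\,\omega_x^\beta.$$

So $\omega_x\ge cZ$, where $c=(1-\beta/\gamma)^{1/\beta}$. Let $\tau_x$ attain the maximum, and put $\mu_x=Q(\ell_x\ge\tau_x)$.

Draw $Y_1,Y_2,\dots$ independently from $Q$. Let $J_x$ be the first $i$ with $\ell_x(Y_i)\ge\tau_x$. It is geometric with parameter $\mu_x$ and independent of $Y_{J_x}$. It is stochastically dominated by $(1+\xi)/\mu_x$, where $\xi$ is a standard exponential variable. With $c'=\mathbb E(1+\xi)^r$,

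$$A(y|x):=\mathbb E\big[J_x^r\mathbf 1\{Y_{J_x}=y\}\big]\le\frac{c'Q(y)\mathbf 1\{\ell_x(y)\ge\tau_x\}}{\mu_x^{1+r}}\le\frac{c'W(y|x)}{cZ}.$$

Apply (6) to $f_i=\sum_{x:J_x=i}m_x$, group by the value of $Y_i$, and take expectations. By superadditivity and concavity of $V$,

$$V(\bar m)\le K\sum_yV((mA)_y)\le\frac{Kc'}{cZ}\sum_yV((mW)_y).\qquad∎$$

## Appendix C: Proof of Lemma 2

The majorant $\hat g$ is continuous and nondecreasing, vanishes at $0$, and is positive elsewhere. Call $t$ a *contact point* if $g(t)=\hat g(t)$. Since $g$ is upper semicontinuous, the contact points form a closed set containing $0$ and $1$, and $\hat g$ is affine on each complementary interval.

**Lemma 4.** Let $\tau$ be a contact point, $f\ge0$ and $t\in[0,\tau]^{\mathcal U}$. There are $t'\in[0,\tau]^{\mathcal U}$ and $u^\star$ such that

$$\sum_uf(u)g(t'_u)\ge\sum_uf(u)\hat g(t_u),\qquad\sum_{u\ne u^\star}t'_u\le\sum_ut_u.$$

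*Proof.* Choose contact points $a_u\le t_u\le b_u\le\tau$ with $\hat g$ affine on $[a_u,b_u]$. Maximize $\sum_uf(u)\hat g(s_u)$ subject to $s_u\in[a_u,b_u]$ and $\sum_us_u\le\sum_ut_u$. At an optimal vertex of this linear program, at most one coordinate is not an endpoint. Raise that coordinate to $b_u$. ∎

Scaling allocations and using concavity gives

$$V_{\hat g,b}\le V_{\hat g,b'}\le(b'/b)V_{\hat g,b}\qquad(0<b\le b').\tag{8}$$

Lemma 4 with $\tau=1$ gives $V_{\hat g,k-1}\le V_{g,k}$. It also gives $V_{\hat g,1}(f)\le V_{g,1}(f)+g(1)\max_uf(u)\le2V_{g,1}(f)$. Hence

$$V_{g,k}\le V_{\hat g,k}\le c_kV_{g,k},\qquad c_1=2,\quad c_k=\frac k{k-1}\ \ (k\ge2).\tag{9}$$

If two families satisfy $V\le V'\le cV$, their leakages differ by at most $\log c$. So the adversaries $V_{g,k}$ and $V_{\hat g,b}$ all have the same index.

For $V_{\hat g,1}$ we claim that

$$\tfrac12\Delta_g(M)\le d(M)\le\Delta_g(M).\tag{10}$$

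For the upper bound, use the average of the $M$ posterior allocations as the prior allocation. For the lower bound, fix $t$, put $N=\lceil1/t\rceil$, and let the $f_i$ be indicators of disjoint sets of size $N$. Then $V(f_i)=N\hat g(1/N)\ge N\hat g(t)/2$, whereas $V(\sum_if_i)\le MN\hat g(t/M)$. This proves (10) and the formula for the index.

It remains to fix $P_X$. Given $m$ with $V_{g,k}(\bar m)>0$, rescale it so that each $m_x$ has total mass at most $P_X(x)$. For each $x$, spread the missing mass equally over $N\ge k$ new symbols. The marginal of $X$ is now $P_X$. The posterior value has not decreased, and the prior value has increased by at most $|\mathcal X|\hat g(k/N)$. Let $N\to\infty$. ∎

## Appendix D: Proof of Theorem 2

Assume first that $g$ is concave.

**Upper bound.** Given $Q$ and posterior allocations $t^y$, the mixture $\sum_yQ(y)t^y$ is a prior allocation with the same budget. Apply the bound on the ratio in (4) to each pair $(u,x)$; it extends to zero coordinates by continuity. Summing with weights $m_x(u)$ gives $\mathcal L_g^{(k)}\le R_g$.

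**Lower bound.** We may assume $R_g>0$. Fix $1<c<e^{R_g}$. Call a triple $(x,t,s)\in\mathcal X\times(0,1]^{\mathcal Y}\times(0,1)$ *good* if

$$\sum_yW(y|x)g(t_y)>c\,g(s).$$

By (4) and continuity, every $Q$ admits a good triple with $\sum_yQ(y)t_y<s$. The convex hull of the vectors $(t_y-s)_y$ over good triples therefore meets the open negative orthant, since a separating hyperplane would otherwise give a $Q$ with no such triple. So there are finitely many good triples $(x_j,t_j,s_j)$ and weights $\lambda_j>0$ with

$$\sum_j\lambda_jt_{j,y}\le\sum_j\lambda_js_j=k\qquad\text{for all }y.$$

Since $g(s_j)<g(1)$, $g$ has a positive supergradient $1/p_j$ at $s_j$.

Let the $n_j$ be independent Poisson variables with means $\lambda_j$. Form $m$ from $n_j$ symbols of weight $p_j$ at input $x_j$, for each $j$. Since $p_jg(a)\le p_jg(s_j)+a-s_j$, the prior value is at most

$$\sum_jn_jp_jg(s_j)+k-\sum_jn_js_j.$$

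The expectation of this bound is $H=\sum_j\lambda_jp_jg(s_j)>0$.

Given $y$, put $B_y=\sum_jn_jt_{j,y}$, and allocate $t_{j,y}\,k/\max\{k,B_y\}$ to each symbol of type $j$. This is feasible. By concavity, the gain of each such symbol is at least $g(t_{j,y})\,k/\max\{k,B_y\}$.

The mean and variance of $B_y$ are at most $k$, so $\mathbb E\max\{k,B_y+1\}\le k+1+\sqrt k/2$. The Poisson identity $\mathbb E[n_jF(n)]=\lambda_j\mathbb EF(n+e_j)$, with $e_j$ the $j$th unit vector, and Jensen's inequality give

$$\mathbb E\frac{n_jk}{\max\{k,B_y\}}\ge\frac{\lambda_jk}{k+1+\sqrt k/2}.$$

The expected posterior value is thus at least $cH/(1+\frac3{2\sqrt k})$. The inequality in Definition 2 holds for every realization, so it also holds in expectation. Letting $c\uparrow e^{R_g}$ gives $\mathcal L_g^{(k)}\ge R_g-\frac3{2\sqrt k}$.

For general $g$, apply this to $\hat g$ and use (9), noting that $\log c_k\le1/\sqrt k$. ∎

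## Appendix E: Proof of Theorem 3

Statements 1 and 2 are equivalent by Corollary 1.

**Sufficiency.** The case $\theta=1$ is in Theorem 1. Otherwise $h=g^{1/\theta}$ is concave, and hence so is $g$. For a center $Q$ of order $\alpha$, the inequalities of Hölder and Jensen give

$$\sum_yW(y|x)g(t_y)\le(\mathbb E_Q\ell_x^\alpha)^{1/\alpha}(\mathbb E_Qh(t_Y))^\theta\le e^{E_\alpha(W)}g(\mathbb E_Qt_Y).$$

Theorems 1 and 2 now give $E_\alpha\le\mathcal L_g^{(k)}\le R_g\le E_\alpha$.

**Necessity.** If $\theta=0$, statement 2 says that $d(M)=1$ for all $M$. Testing on $M$ unit vectors gives $g(1)\le\hat g(k/M)$, which fails for large $M$.

Now let $0<\theta<1$ and $h=\hat g^{1/\theta}$, and suppose that $g^{1/\theta}$ is not concave. We claim that there are contact points $t_1<t_2$ with

$$\tfrac12(h(t_1)+h(t_2))>h(\bar t),\qquad\bar t=\tfrac12(t_1+t_2).\tag{11}$$

If $g=\hat g$, this is the failure of midpoint concavity. Otherwise, take the endpoints of an interval complementary to the contact set. There $\hat g$ is affine, with positive slope because $g$ is nondecreasing, so $h$ is strictly convex there.

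For $k\ge2$ we have $\delta:=k-t_1-t_2>0$. For $k=1$ and concave $g$, we also have $\delta>0$ if concavity of $h$ fails on $[0,1/2]$. It suffices to show that (11) and $\delta>0$ contradict statement 2.

*The channel.* Let $W$ be the binary symmetric channel that preserves its input with probability

$$w=\frac{h(t_2)^{1-\theta}}{h(t_1)^{1-\theta}+h(t_2)^{1-\theta}}>\frac12.$$

By symmetry, $Z:=e^{E_\alpha(W)}=2\big(\tfrac12w^\alpha+\tfrac12(1-w)^\alpha\big)^{1/\alpha}>1$. The equality case of Hölder's inequality and (11) give

$$wg(t_2)+(1-w)g(t_1)=Z\Big(\frac{h(t_1)+h(t_2)}2\Big)^\theta=Z\hat g(\bar t)+\zeta$$

for some $\zeta>0$. Let $\mu$ be a supergradient of $\hat g$ at $\bar t$. It is positive because $\hat g(t_2)>\hat g(\bar t)$.

*Using the remaining budget.* Contact points accumulate at $0$. Otherwise $\hat g$ would be linear near $0$, which forces $\theta=1$. Fix a contact point $\tau\in(0,\delta)$ and $\eta\in(0,Z-1)$. Choose $N$ so that $\varepsilon=(\delta-\tau)/N\le\tau$.

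The adversary $V_{\hat g,\varepsilon}$ has index $\theta$. By Theorem 1 there is an $m$ such that, with $F(b)=V_{\hat g,b}(\bar m)$,

$$\sum_yV_{\hat g,\varepsilon}((mW)_y)>(Z-\eta)F(\varepsilon).\tag{12}$$

The left side is at most $F(2\varepsilon)$, as one sees by taking the coordinatewise maximum of the two posterior allocations. The function $F$ is concave. If $\lambda$ is a supergradient of $F$ at $\varepsilon$, it follows that $(Z-1-\eta)F(\varepsilon)<\lambda\varepsilon$. So $\lambda>0$, and we can rescale $m$ to make $\lambda=\mu$. Then

$$NF(\varepsilon)\le\frac{\mu\delta}{Z-1-\eta}.\tag{13}$$

*The secret.* Take $N$ disjoint copies of $m$, together with two symbols of weight $1$, one at each input. The supergradient inequalities for $\hat g$ and $F$ have the same slope $\mu$. They bound the prior value by

$$2\hat g(\bar t)+NF(\varepsilon)+\mu(k-2\bar t-N\varepsilon)=2\hat g(\bar t)+NF(\varepsilon)+\mu\tau.$$

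Given $y$, allocate $t_2$ to the additional symbol at input $y$, and $t_1$ to the other one. On the copies of $m$, use optimal allocations from (12) and round them jointly by Lemma 4. The rounded allocation needs budget at most $N\varepsilon+\tau=\delta$. So the posterior value is at least

$$2Z\hat g(\bar t)+2\zeta+(Z-\eta)NF(\varepsilon).$$

The posterior value minus $Z$ times the prior value is therefore at least $2\zeta-\eta NF(\varepsilon)-Z\mu\tau$. By (13), this is positive for small $\eta$ and $\tau$. Hence $\mathcal L_g^{(k)}>E_\alpha(W)$. ∎

## Appendix F: Proof of Corollary 2

For $\alpha>1$, apply Theorem 3 to $g(t)=t^{1-1/\alpha}$.

For $\alpha<1$, put $\sigma=1/\alpha-1$ and let $Q$ be a center. Hölder's inequality gives

$$\mathbb E_Q\ell_x^\alpha\le\big(\mathbb E_Q[\ell_xt_Y^{-\sigma}]\big)^\alpha(\mathbb E_Qt_Y)^{1-\alpha}.$$

Together with (2), this yields

$$\sum_yW(y|x)t_y^{-\sigma}\ge e^{-\sigma C_\alpha(W)}(\mathbb E_Qt_Y)^{-\sigma}.$$

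Using the $Q$-mixture of the posterior strategies as the prior strategy bounds the leakage by $C_\alpha(W)$.

For $\alpha=1$, use the $P_Y$-mixture and the inequality

$$\sum_yW(y|x)\log t_y\le D(W(\cdot|x)\|P_Y)+\log\mathbb E\,t_Y.$$

Averaging over $(U,X)$ gives the bound $I(X;Y)$.

The reverse inequalities follow from the one-guess case; for $\alpha\ne1$ this reduction is in [7]. Replace $U$ by $(U,J)$, where $J$ is independent and uniform on $k$ values. By convexity of the loss, an optimal allocation does not depend on $J$. So $k$ guesses of $(U,J)$ have the same optimal value as one guess of $U$, with or without $Y$. The one-guess leakage is $I(X;Y)$ for $\alpha=1$ [1, Thm. 2] and $C_\alpha(W)$ for $\alpha<1$ [2, Thm. 5]. ∎

## Appendix G: Proof of Theorem 4

Let $\Gamma(P)$ be the sum minimized in (5), and put $\varphi(n)=\sum_{i\le n}i^\rho$. Guessing in decreasing order of $f$ is optimal, so

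$$V(f)=\int_0^\infty\varphi\big(|\{u:f(u)>v\}|\big)\,dv.\tag{14}$$

The ratio

$$\frac{i^{1+\rho}-(i-1)^{1+\rho}}{i^\rho}=(1+\rho)\int_0^1(1-v/i)^\rho\,dv$$

increases with $i$. Hence the ratio of partial sums $n^{1+\rho}/\varphi(n)$ increases with $n$. It follows that

$$\varphi(j)\ge(j/n)^{1+\rho}\varphi(n)\qquad(0\le j\le n).\tag{15}$$

**Upper bound.** Let $p=P_U$. For each $u$, draw $x_u$ from $P_{X|U=u}$. By concavity of $V$, the posterior value is at least the expectation of $\sum_yV(pw_y)$, where $w_y(u)=W(y|x_u)$ and products are coordinatewise.

Fix the $x_u$. For a nonempty $A\subseteq\mathcal U$, let $P_A$ be the empirical distribution of $(x_u)_{u\in A}$. By (14) and (15),

$$\sum_yV(\mathbf 1_Aw_y)\ge\varphi(|A|)\,\Gamma(P_A).$$

Write $p=\int_0^\infty\mathbf 1_{A_v}\,dv$ with $A_v=\{p>v\}$. This integral is a finite sum. Superadditivity and (14) give

$$\sum_yV(pw_y)\ge\min_P\Gamma(P)\int_0^\infty\varphi(|A_v|)\,dv=\min_P\Gamma(P)\cdot V(p).$$

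**Lower bound.** Take a rational $P$, an integer $n$ with $nP$ integral, and $\varepsilon=\min_xP_X(x)$. Assign to each input $x$ exactly $nP(x)$ symbols of weight $\varepsilon/n$, and one further symbol carrying the rest of $P_X(x)$. The prior value is at least $\varepsilon\varphi(n)/n$.

Guessing the $|\mathcal X|$ further symbols first bounds the posterior value by

$$|\mathcal X|^\rho+\frac\varepsilon n\sum_y\int_0^1\varphi\Big(|\mathcal X|+nP\big(\{x:W(y|x)>v\}\big)\Big)\,dv.$$

Since $\varphi(n)\sim n^{1+\rho}/(1+\rho)$, the ratio of this bound to $\varepsilon\varphi(n)/n$ tends to $\Gamma(P)$. Continuity of $\Gamma$ proves (5). For $\rho=1$, expand the square and integrate. ∎
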